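# Vanishing for log canonical generalized pairs, directly from Kawamata–Viehweg

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chen–Liu–Xie vanishing theorem for log canonical generalized pairs and their unions of lc centres. The only vanishing theorem used is Kawamata–Viehweg vanishing on smooth varieties. The proof uses no minimal model program and no mixed or variational Hodge theory, and it quotes no result about generalized pairs. The main step obtains subadjunction from a determinant on a fibre power.

## 1. Introduction

We work over $\mathbb C$. A *generalized pair* $(X,B,\mathbf M)/U$ consists of a normal quasi-projective variety $X$, a projective morphism $f\colon X\to U$, an $\mathbb R$-divisor $B\ge0$, and a b-divisor $\mathbf M$ that descends to a nef$/U$ $\mathbb R$-divisor on some birational model. We require that
$$N:=K_X+B+\mathbf M_X$$
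be $\mathbb R$-Cartier. On a log resolution $g\colon W\to X$ to which $\mathbf M$ descends, write
$$K_W+B_W+\mathbf M_W=g^*N .$$
The generalized pair is *lc* if the coefficients of $B_W$ are at most $1$. A *stratum* is an irreducible component of an intersection of one or more components of $B_W$ of coefficient $1$. The *lc centres* are $X$ and the images of the strata. A divisor is *log big*$/U$ if its restriction to every lc centre is big$/U$.

**Theorem.** *Let $(X,B,\mathbf M)/U$ be an lc generalized pair and $D$ a Cartier divisor such that $D-N$ is nef$/U$ and log big$/U$. Let $Y$ be a reduced union of lc centres, with ideal sheaf $\mathcal I_Y$. Then:*

1. *$R^if_*\mathcal O_Y(D)=0$ for $i>0$;*
2. *$R^if_*\mathcal O_X(D)=0$ for $i>0$;*
3. *$f_*\mathcal O_X(D)\to f_*\mathcal O_Y(D)$ is surjective;*
4. *$R^if_*(\mathcal I_Y\otimes\mathcal O_X(D))=0$ for $i>0$.*

### Previous results

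For $\mathbf M=0$ the theorem is due to Ambro and Fujino [Am1, Fu1, Fu2], whose proofs use mixed Hodge theory.

Chen, Liu and Xie [CLX, Theorem 1.1] proved it when $\mathbf M$ is NQC, that is, a nonnegative combination of nef b-Cartier b-divisors. They use the canonical bundle formula for generalized pairs (see [Fi, HL]). That formula rests on the minimal model program and on the Hodge-theoretic formula of Kawamata and Ambro [Km, Am2]. They also use a structure theorem for lc centres [LX, Theorem 4.10].

Chen, Han, Liu and Xie [CHLX] removed the NQC hypothesis from the vanishing theorems. They follow the same scheme, and obtain the canonical bundle formula from a minimal model program for foliations. These are the only proofs I know.

### What is new

The proof is new, and the statement is not. The substantial inputs of [CLX] are all replaced by short arguments given here in full.

| Input of [CLX] | Replacement |
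|---|---|
| Dlt modifications, hence [BCHM] | Resolving one more ideal (Lemma 1) |
| The generalized canonical bundle formula and its generically finite version | A determinant on a fibre power (Proposition 4) |
| Normality and seminormality results of [LX], and universal push-outs | Extension of functions (Lemmas 2, 3 and 5) |
| Fujino's vanishing theorem [Fu1, Theorem 8.1] | Kawamata–Viehweg vanishing |

There is no induction on dimension, and the NQC hypothesis plays no role.

The main idea is as follows. To apply Kawamata–Viehweg vanishing on a divisor $V$ lying over an lc centre, one wants to add a small ample divisor to the nef part and subtract it from the boundary. This allows poles, so the direct image no longer has rank one. On the $r$-th fibre power of $V$, however, one can use the divisor of $\det(s_i(v_j))$, where $s_1,\dots,s_r$ is a basis of a complete linear system on the generic fibre. A *symmetric* function with poles bounded by this divisor is constant on the fibres. The rank-one sheaf that we want therefore survives as a direct summand.

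### Borrowed ideas

The filtration by lc centres is that of [CLX]. Lemma 1 uses Shokurov's idea of saturation [Sh]. Lemma 2 adapts Kawakita's iteration [Kk]. The boundary in Proposition 4 is the usual discriminant [Km, Am2], computed on a toroidal model as in [ACSS]. Getting positivity from fibre powers, and embedding a determinant in a tensor power, are Viehweg's techniques [Vi]. The determinant divisor also appears in Berman's work on Kähler–Einstein metrics [Be]. I have not seen it used to split off a rank-one summand as above.

## 2. Conventions and quoted results

The theorem is local on $U$, so **we assume that $U$ is affine**. Unless another base is named, "nef", "big" and "ample" mean over $U$. The terms "lc" and "klt" for ordinary pairs allow negative coefficients. "Vertical" means not dominating the base.

An *snc sub-boundary* on a smooth variety $T$ is an $\mathbb R$-divisor $B_T$ with simple normal crossing support and coefficients at most $1$. We always write
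$$\lfloor B_T\rfloor=S_T-E_T ,$$
where $S_T$ is the sum of the components of coefficient $1$. Thus $E_T\ge0$, and its support is the negative part of $B_T$. For a component $V$ of $S_W$, put $B_V=(B_W-V)|_V$. Then $E_V=E_W|_V$, and the lc places of $(V,B_V)$ have as centres exactly the strata properly contained in $V$.

Besides resolution of singularities and textbook facts, we use three results.

**(KV) Kawamata–Viehweg vanishing** [Fu2, §3.2]. *Let $h\colon T\to Z$ be projective with $T$ smooth. Let $C$ be a Cartier divisor and $\Delta$ an $\mathbb R$-divisor with snc support. If $C-K_T-\Delta$ is nef and big over $Z$, then $R^ih_*\mathcal O_T(C-\lfloor\Delta\rfloor)=0$ for $i>0$.*

Suppose that $Z$ is projective over $U$, that $C$ is a Cartier divisor on $Z$, and that $h^*C-K_T-\Delta$ is nef and big. Applying (KV) over $Z$ and over $U$, the Leray spectral sequence gives
$$H^i\big(Z,\ h_*\mathcal O_T(-\lfloor\Delta\rfloor)\otimes\mathcal O_Z(C)\big)=0\qquad(i>0).\tag{1}$$

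**(Iz) Izumi's inequality** [Iz, Re]. *Let $W\to X$ be a resolution of a normal variety, and let $p,p^*\in W$ be closed points over $x\in X$. There is a constant $c$ such that $\operatorname{mult}_{p^*}u\le c\operatorname{mult}_p u$ for all nonzero $u\in\mathcal O_{X,x}$.*

**(Tor) Toroidalization** [AK, Theorem 2.1 and Proposition 4.4], in the form [ACSS, Theorem 2.2]. *Let $V\to\tilde Z$ be a projective surjection of normal varieties with connected fibres, and $B_V$ a divisor on $V$. There are projective birational morphisms $\nu\colon V'\to V$ and $Z'\to\tilde Z$, and a compatible equidimensional toroidal morphism $q\colon(V',\Sigma')\to(Z',\Sigma)$. Here $Z'$ is smooth, $\Sigma$ is snc, and $\Sigma'$ contains the $\nu$-exceptional divisors and the strict transform of $\operatorname{Supp}B_V$.*

We recall two standard properties of toroidal morphisms.

**(T1)** The divisor $K_{V'}+\Sigma'$ is Cartier, $(V',\Sigma')$ is lc, and $q^{-1}(\Sigma)\subset\Sigma'$. Every vertical lc centre of $(V',\Sigma')$ lies over $\Sigma$.

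**(T2)** The $n$-th fibre power of $V'$ over $Z'$ is irreducible. Its normalization $h\colon(T,\Sigma_T)\to(Z',\Sigma)$ is toroidal, and
$$K_T+\Sigma_T-h^*(K_{Z'}+\Sigma)\ \sim\ \sum_{j=1}^np_j^*\big(K_{V'}+\Sigma'-q^*(K_{Z'}+\Sigma)\big),$$
where $p_j\colon T\to V'$ are the projections.

Property (T1) is read off from the toric local models. In (T2), irreducibility holds because the generic fibre is geometrically integral and an equidimensional morphism to a normal variety is universally open. For the rest, toroidal means log smooth, and $T$ is the fibre power in the category of fine saturated log schemes. Log smoothness is preserved by fibre products, and the relative log differentials of a product are the direct sum of those of the factors [Kt, §§1–3].

## 3. A saturated resolution

**Lemma 1.** *The resolution $g\colon W\to X$ can be chosen as follows. Every lc centre other than $X$ is the image of a component of $S_W$. Every component $V$ of $S_W$ carries an effective Cartier divisor $P$ and a $\mathbb Q$-divisor $G$ such that:*

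* *(a) $P-G$ is ample;*
* *(b) for $0<\epsilon\ll1$, the divisor $B_V+\epsilon G$ has snc support and round-down $-E_V$;*
* *(c) $g_*\mathcal O_V(P+E_V)=g_*\mathcal O_V(P)$.*

*Proof.* There are finitely many lc centres, so some resolution $g_0\colon W_0\to X$ has the first property. The divisor $E_0=E_{W_0}$ is $g_0$-exceptional because $B\ge0$, and it contains no stratum.

Let $A$ be a general very ample divisor on $W_0$. The sheaves $g_{0*}\mathcal O(A+kE_0)$ increase with $k$ inside the coherent sheaf $\mathcal O_X(g_{0*}A)$, so they stabilize at a sheaf $\mathcal A$. The fractional ideal $\mathcal A\cdot\mathcal O_{W_0}$ contains $\mathcal O(A)$ and equals it outside $E_0$.

Take a log resolution $\pi\colon W\to W_0$ of this fractional ideal and of $B_{W_0}$ that is an isomorphism outside $E_0$. Put $g=g_0\pi$ and write $\mathcal A\cdot\mathcal O_W=\mathcal O_W(P_W)$. Then $P_W$ is $g$-nef, and $P_W-\pi^*A$ is effective and lies over $E_0$. No component of $S_W$ lies over $E_0$. Since $\pi_*(P_W+E_W)\le A+kE_0$ for large $k$,
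$$g_*\mathcal O_W(P_W+E_W)\subset\mathcal A\subset g_*\mathcal O_W(P_W).\tag{2}$$

Adding a small effective $\pi$-exceptional divisor to $P_W-\pi^*A$, we get a $\mathbb Q$-divisor $F\ge0$ lying over $E_0$ with $P_W-F$ ample. Given $V$, put $G_W=F-\delta(S_W-V)$, with $\delta>0$ rational and so small that $P_W-G_W$ is ample. For $0<\epsilon\ll1$, the divisor $\Delta=B_W-V+\epsilon G_W$ has snc support and round-down $-E_W$. So $P=P_W|_V$ and $G=G_W|_V$ satisfy (a) and (b).

Finally,
$$(P_W-V)-K_W-\Delta=\mathbf M_W-g^*N+(1-\epsilon)P_W+\epsilon(P_W-G_W)$$
is $g$-ample. By (KV), $R^1g_*\mathcal O_W(P_W+E_W-V)=0$. Hence $g_*\mathcal O_W(P_W+E_W)\to g_*\mathcal O_V(P+E_V)$ is surjective, and (c) follows from (2). ∎

## 4. How lc centres meet

The next lemma is a form of inversion of adjunction. Its hypotheses on $(W,B_W)\to X$ are preserved by étale base change on $X$.

**Lemma 2.** *Let $g\colon W\to X$ be a projective resolution of a normal variety. Let $B_W$ be an snc sub-boundary such that $g_*B_W\ge0$ and $-(K_W+B_W)$ is $g$-nef. Let $V,V^*$ be components of $S_W$ with $g(V)\not\subset g(V^*)$, and let $x\in g(V)\cap g(V^*)$ be a closed point. Then some stratum $C\subset V$ satisfies $x\in g(C)\ne g(V)$.*

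*Proof.* Suppose not. After shrinking $X$ to an affine neighbourhood of $x$, every stratum in $V$ dominates $g(V)$. Choose $\varphi\in\mathcal O(X)$ vanishing on $g(V^*)$ but not identically on $g(V)$. Then $\operatorname{div}\varphi$ contains no stratum in $V$. So we can fix $\delta>0$ such that $(V,B_V+\delta\operatorname{div}\varphi|_V)$ is lc with the same lc places as $(V,B_V)$.

Let $A\ge0$ be an ample Cartier divisor on $W$ containing $S_W-V$ but not $V$. Then
$$\big(V,\ B_V+(\delta\operatorname{div}\varphi-\epsilon A)|_V\big)\quad\text{is klt for every }\epsilon>0.\tag{3}$$

We construct rational functions $u_0=1,u_1,u_2,\dots$, regular at the generic point of $V$, such that
$$u_k|_V=1,\qquad \operatorname{div}_Xu_k\ge-g_*A,\qquad \operatorname{ord}_{V^*}u_k\ge k.\tag{4}$$
Given $u_k$, choose $0<\epsilon<1$ with $\epsilon(k+\operatorname{mult}_{V^*}A)\le\delta$, and put
$$\Delta=B_W-V+\delta\operatorname{div}\varphi+(1-\epsilon)\operatorname{div}u_k-\epsilon A .$$
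Then $g_*\Delta\ge-g_*A$ and $\operatorname{mult}_{V^*}\Delta\ge k+1$, and $-(K_W+V+\Delta)$ is $g$-ample. Since $u_k|_V=1$, the pair $(V,\Delta|_V)$ is the klt pair (3).

On a log resolution $W_1\to W$, write the pullback of $K_W+V+\Delta$ as $K_{W_1}+V_1+\Delta_1$, with $V_1$ the strict transform of $V$. By (KV), $H^1(W_1,-\lfloor\Delta_1\rfloor-V_1)=0$. By (3), $-\lfloor\Delta_1\rfloor|_{V_1}\ge0$. So the function $1$ on $V_1$ lifts to a section $u_{k+1}$ of $\mathcal O(-\lfloor\Delta_1\rfloor)$. On $W$ we have $\operatorname{div}u_{k+1}\ge\lfloor\Delta\rfloor$, which gives (4) for $k+1$.

Now fix a nonzero $\psi\in\mathcal O(X)$ with $\operatorname{div}_X\psi\ge g_*A$, so that $\psi u_k\in\mathcal O(X)$ for all $k$. Take closed points $p\in V$ and $p^*\in V^*$ over $x$. By (4), $\operatorname{mult}_{p^*}(\psi u_k)\ge k$.

Let $t$ be a local equation of $V$ at $p$, and let $e=\operatorname{ord}_V\psi$. The function $\psi u_k/t^e$ is regular at $p$, and its restriction to $V$ is nonzero and independent of $k$. Thus $\operatorname{mult}_p(\psi u_k)$ is bounded. This contradicts (Iz). ∎

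From now on $W$ is as in Lemma 1. For an lc centre $Z$, let $Z^{\mathrm n}$ be its normalization, and let $\partial Z$ be the union of the lc centres properly contained in $Z$.

**Lemma 3.** *Let $Z$ be an lc centre.*

* *(a) If $Z^*$ is an lc centre not containing $Z$, then $Z\cap Z^*\subset\partial Z$.*
* *(b) The map $Z^{\mathrm n}\to Z$ is bijective over $Z\setminus\partial Z$.*
* *(c) Suppose that $Z=g(V)$ for a component $V$ of $S_W$, with Stein factorization $V\to\tilde Z\to Z$. Then the preimage of $\partial Z$ in $\tilde Z$ is the union of the images of the vertical strata in $V$.*

*Proof.* The case $Z=X$ is trivial, so let $V$ and $\tilde Z$ be as in (c). Vertical strata in $V$ map into $\partial Z$. All three statements therefore follow from this claim.

*Suppose that a closed point $x\in Z$ either (i) lies on an lc centre $Z^*\not\supset Z$, or (ii) has at least two preimages in $Z^{\mathrm n}$. Then every $\tilde x\in\tilde Z$ over $x$ lies in the image of a vertical stratum.*

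A finite algebra over a henselian local ring is a product of local rings. So there is a connected étale neighbourhood $(X_1,x_1)$ of $x$ such that each connected component of $\tilde Z\times_XX_1$ and of $Z^{\mathrm n}\times_XX_1$ has at most one point over $x_1$. Let $g_1$ be the base change of $g$, and let $V_1$ be the component of $V\times_XX_1$ whose image contains $(\tilde x,x_1)$. Then $g_1(V_1)$ is an irreducible component of $Z\times_XX_1$, and it dominates $Z$.

In case (i), take a component of $S_W$ with image $Z^*$, and let $V^*$ be a component of its base change that meets $g_1^{-1}(x_1)$. In case (ii), $Z\times_XX_1$ has another irreducible component through $x_1$. Let $V^*$ be a component of $V\times_XX_1$ that maps onto it.

In both cases Lemma 2 applies to $V_1$ and $V^*$. It gives a vertical stratum in $V_1$ that meets $g_1^{-1}(x_1)$. By the choice of $X_1$, the image of this stratum contains $(\tilde x,x_1)$. It is a component of the base change of a vertical stratum in $V$, which proves the claim. ∎

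## 5. Subadjunction by a determinant

**Proposition 4.** *Let $Z$ be an lc centre. There are a smooth variety $Z'$, a projective generically finite surjection $\mu\colon Z'\to Z$ with Stein factorization $Z'\to\tilde Z\to Z$, and an snc sub-boundary $B_{Z'}$ such that:*

* *(a) each component of $S_{Z'}$ maps onto an lc centre, and the image of $S_{Z'}$ in $\tilde Z$ is the preimage of $\partial Z$;*
* *(b) $\mu_*\mathcal O_{Z'}(E_{Z'})=\mu_*\mathcal O_{Z'}$;*
* *(c) $M':=\mu^*N-K_{Z'}-B_{Z'}$ is nef.*

*Proof.* For $Z=X$, take $(W,B_W)$. Otherwise write $Z=g(V)$, with $V,P,G$ as in Lemma 1. Apply (Tor) to the Stein factorization $V\to\tilde Z$ and to $B_V$.

**Step 1: the boundary.** Write $K_{V'}+B_{V'}=\nu^*(K_V+B_V)$. The divisor $\Lambda'=\Sigma'-B_{V'}$ is effective, $\mathbb R$-Cartier and supported on $\Sigma'$. For a prime divisor $Q\subset Z'$, put
$$\lambda_Q=\min_{Q'}\frac{\operatorname{mult}_{Q'}\Lambda'}{\operatorname{mult}_{Q'}q^*Q},$$
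where $Q'$ runs over the components of $q^*Q$. These all dominate $Q$, because $q$ is equidimensional. By (T1), $\lambda_Q=0$ unless $Q\subset\Sigma$. Define
$$\Lambda=\sum_Q\lambda_QQ,\qquad B_{Z'}=\Sigma-\Lambda,\qquad R=\Lambda'-q^*\Lambda .$$
Then $R\ge0$, and over every $Q$ there is a $Q'$ not contained in $\operatorname{Supp}R$. With $M_V=\mathbf M_W|_V$, adjunction to $V$ gives
$$K_{V'}+\Sigma'-q^*(K_{Z'}+\Sigma)-R\ \sim_{\mathbb R}\ q^*M'-\nu^*M_V.\tag{5}$$

**Step 2: proof of (a).** The components of $S_{Z'}$ are the $Q\subset\Sigma$ with $\lambda_Q=0$. Each is dominated by a divisor of coefficient $1$ in $B_{V'}$, whose centre on $V$ is a vertical stratum.

Conversely, a vertical stratum in $V$ is the image of an lc centre of $(V',\Sigma'-\Lambda')$. This is a vertical lc centre of $(V',\Sigma')$ not contained in $\operatorname{Supp}\Lambda'$. By (T1) it lies over a component $Q$ of $\Sigma$, and $\lambda_Q=0$ because $q^*\Lambda\le\Lambda'$. Now (a) follows from Lemma 3(c).

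**Step 3: proof of (b).** Let $u$ be a local section of $\mu_*\mathcal O(E_{Z'})$. Every pole $Q$ of $u$ lies in $\Sigma$ and satisfies $\operatorname{ord}_Qu>-\lambda_Q$. Hence every pole $Q'$ of $u$ on $V'$ satisfies
$$\operatorname{ord}_{Q'}u>-\operatorname{mult}_{Q'}\Lambda'=\operatorname{mult}_{Q'}B_{V'}-1 .$$
So $u$ is a local section of $g_*\mathcal O_V(E_V)$. By Lemma 1(c), multiplication by $u$ preserves $g_*\mathcal O_V(P)$, a nonzero coherent $\mathcal O_Z$-submodule of $\mathbb C(V)$. Thus $u$ is integral over $\mathcal O_Z$, and so it is regular on $Z'$.

**Step 4: the determinant.** Let $\mathbb K=\mathbb C(Z')$, and let $V_{\mathbb K}$ be the generic fibre of $V\to\tilde Z$. It is smooth, projective and geometrically integral. By Lemma 1(c),
$$\mathsf H:=H^0(V_{\mathbb K},P)=H^0(V_{\mathbb K},P+E_V).$$
Choose a basis $s_1,\dots,s_r$ of $\mathsf H$, viewed as rational functions. Here $r\geq1$ because $P\ge0$.

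Let $n=mr$ with $m\ge1$, and let $h\colon T\to Z'$ be the normalized $n$-th fibre power of (T2). For a divisor $\Phi$ on $V$ or $V'$, write $\Phi^{[n]}$ for the sum of its $n$ pullbacks to $T$. We use the same notation on $V_{\mathbb K}^n$. Divide the factors into $m$ blocks of size $r$, and let $\mathfrak G=(\mathfrak S_r)^m$ permute the factors within each block. Put
$$\theta(v_1,\dots,v_n)=\prod_{b=0}^{m-1}\det\big(s_i(v_{br+j})\big)_{1\le i,j\le r},\qquad \Theta=\operatorname{div}\theta+P^{[n]}.$$
By the Künneth formula,
$$H^0\big(V_{\mathbb K}^n,(P+E_V)^{[n]}\big)=\mathsf H^{\otimes n}.$$
The tensors that are alternating in each block form the line $(\bigwedge^r\mathsf H)^{\otimes m}=\mathbb K\theta$. The divisor $\Theta$ is $\mathfrak G$-invariant, and it is effective on $V_{\mathbb K}^n$.

Choose an effective divisor $\Gamma$ on $Z'$ so large that no vertical component of $G^{[n]}-\Theta+h^*\Gamma$ has negative coefficient. For $0<\epsilon\ll1$, define the $\mathfrak G$-invariant divisor
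$$\Delta=\Sigma_T-R^{[n]}+\epsilon\big(G^{[n]}-\Theta+h^*\Gamma\big).$$
By (T2) and (5),
$$K_T+\Delta\ \sim_{\mathbb R}\ h^*(K_{Z'}+\Sigma+nM'+\epsilon\Gamma)-\big(M_V+\epsilon(P-G)\big)^{[n]}.\tag{6}$$
Over $\mathbb K$ we have $\Sigma'-R=B_{V'}$. So the generic fibre of $(T,\Delta)$ is the crepant pullback of
$$\big(V_{\mathbb K}^n,\ (B_V+\epsilon G)^{[n]}-\epsilon\Theta\big),\tag{7}$$
and this pair is klt by Lemma 1(b).

Fix a log resolution $\rho\colon T_1\to T$ that works for all $\epsilon$. Write $K_{T_1}+\Delta_1=\rho^*(K_T+\Delta)$, and put
$$\mathcal J=(h\rho)_*\mathcal O_{T_1}(-\lfloor\Delta_1\rfloor).$$
A nonzero $u\in\mathbb C(T)$ is a section of $\mathcal J$ over an open subset of $Z'$ exactly when $(T,\Delta-\operatorname{div}u)$ is klt over that subset. In particular, $\mathfrak G$ acts $\mathcal O_{Z'}$-linearly on $\mathcal J$.

**Step 5: for $0<\epsilon\ll1$, the invariant part $\mathcal J^{\mathfrak G}$ equals $\mathcal O_{Z'}(-\Sigma)$.**

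For the inclusion $\supset$, we show that $(T,\Delta-h^*\Sigma)$ is klt. Horizontal divisors on $T_1$ have positive log discrepancy because (7) is klt. Vertical ones have positive log discrepancy when $\epsilon=0$, by (T1) for $T$ and because $R\ge0$. Only finitely many coefficients depend on $\epsilon$, so this remains true for small $\epsilon$.

For the inclusion $\subset$, let $u\neq0$ be an invariant local section. By (7) and Lemma 1(b), on $V_{\mathbb K}^n$ we have
$$\operatorname{div}u\ \ge\ \big\lfloor(B_V+\epsilon G)^{[n]}-\epsilon\Theta\big\rfloor\ \ge\ -E_V^{[n]}-\Theta .$$
Thus $u\theta\in\mathsf H^{\otimes n}$. It is alternating in each block, so $u\theta\in\mathbb K\theta$. Therefore $u\in\mathbb K$.

Now let $Q\subset Z'$ be a prime divisor meeting the open set in question. Choose $Q'\not\subset\operatorname{Supp}R$ over $Q$. A component of $Q'\times_Q\dots\times_QQ'$ that dominates every factor has codimension one in the fibre power of $V'$. Let $Q''\subset T$ be a prime divisor above it. Then $Q''\not\subset\operatorname{Supp}R^{[n]}$. By the choice of $\Gamma$,
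$$\operatorname{mult}_{Q''}\Delta\ge\operatorname{mult}_{Q''}\Sigma_T\ge\operatorname{mult}_Q\Sigma .$$
The klt condition gives $\operatorname{ord}_{Q''}u>\operatorname{mult}_Q\Sigma-1$. So $u$ has no pole along $Q$, and it vanishes along $Q$ if $Q\subset\Sigma$. This proves the equality.

**Step 6: proof of (c).** We claim that, for every positive multiple $n$ of $r$ and every Cartier divisor $C$ on $Z'$,
$$C-K_{Z'}-nM'\ \text{ample}\quad\Longrightarrow\quad H^i(Z',\mathcal O(C))=0\ \text{ for }i>0.\tag{8}$$
Take $\epsilon$ so small that Step 5 applies and $C-K_{Z'}-nM'-\epsilon\Gamma$ is ample. The divisor $M_V+\epsilon(P-G)$ is ample on $V$, and $T\to V\times_U\dots\times_UV$ is generically finite onto its image. So (6) shows that $h^*(C+\Sigma)-(K_T+\Delta)$ is nef and big. By (1), $\mathcal J(C+\Sigma)$ has no higher cohomology. By Step 5 and averaging over $\mathfrak G$, it has $\mathcal O(C)$ as a direct summand. This proves (8).

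Let $H$ be very ample on $Z'$, let $d=\dim Z'$, and fix an $\mathbb R$-divisor representing $M'$. The divisors $\lceil nM'\rceil-nM'$ have bounded coefficients and are supported on a fixed divisor. So there is a Cartier divisor $H_0$ such that
$$\lceil nM'\rceil+H_0-dH-K_{Z'}-nM'$$
is ample for all $n$. By (8) and Castelnuovo–Mumford regularity, $\lceil nM'\rceil+H_0$ is globally generated for every positive multiple $n$ of $r$. Dividing by $n$ and letting $n\to\infty$ shows that $M'$ is nef. ∎

## 6. Proof of the theorem

Let $Z$ be an lc centre, and use the notation of Proposition 4. Let $\mathcal K_Z$ and $\tilde{\mathcal K}_Z$ be the sheaves of regular functions on $Z^{\mathrm n}$ and on $\tilde Z$, respectively, that vanish over $\partial Z$. We regard them as sheaves on $X$. By Proposition 4(a) and (b),
$$\tilde{\mathcal K}_Z=\mu_*\mathcal O_{Z'}(-S_{Z'})=\mu_*\mathcal O_{Z'}(-\lfloor B_{Z'}\rfloor).$$

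Let $\tau$ be the trace of the finite map $\tilde Z\to Z^{\mathrm n}$, divided by its degree. Passing to a Galois closure shows that the value of $\tau(u)$ at a point is a weighted average of the values of $u$ above that point. Hence $\tau$ splits the inclusion $\mathcal K_Z\subset\tilde{\mathcal K}_Z$.

The divisor
$$\mu^*D-K_{Z'}-B_{Z'}=M'+\mu^*(D-N)$$
is nef and big, by Proposition 4(c) and the hypothesis on $D$. So (1) applies to $\tilde{\mathcal K}_Z$, and for its summand we get
$$H^i(X,\mathcal K_Z\otimes\mathcal O_X(D))=0\qquad(i>0).\tag{9}$$

Since $\mu$ is generically finite, (KV) also gives $R^1\mu_*\mathcal O(E_{Z'}-S_{Z'})=0$. So a regular function on $S_{Z'}$ lifts, locally over $X$, to a section of $\mathcal O(E_{Z'})$. That section is regular by Proposition 4(b). Thus
$$\mu_*\mathcal O_{Z'}\to\mu_*\mathcal O_{S_{Z'}}\quad\text{is surjective.}\tag{10}$$

**Lemma 5.** *Let $Y$ be a union of lc centres, possibly empty, and let $X^\circ\subset X$ be affine open. Let $u$ be a $\mathbb C$-valued function on the closed points of $Y\cap X^\circ$. Suppose that its pullback to the normalization of every lc centre in $Y$ is regular. Then $u$ is the restriction of a regular function on $X^\circ$.*

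*Proof.* We work over $X^\circ$ and use descending induction on the number of lc centres contained in $Y$. If $Y=X$, the statement holds because $X$ is normal.

Otherwise let $Z$ be minimal among the lc centres not contained in $Y$. By minimality and Lemma 3(a), $Z\cap Y=\partial Z$. The lc centres in $Y\cup Z$ are $Z$ and those in $Y$. So it suffices to extend $u$ to $Y\cup Z$ with regular pullback to $Z^{\mathrm n}$.

Each component of $S_{Z'}$ is smooth and dominates an lc centre in $Y$, so it maps to the normalization of that centre. Hence $\mu^*u$ is regular on each component of $S_{Z'}$. As $S_{Z'}$ is snc, $\mu^*u$ is regular on $S_{Z'}$. By (10), it is induced by a regular function $\tilde u$ on $\tilde Z$.

By Proposition 4(a), $\tilde u$ agrees with $u$ at every point over $\partial Z$. The same then holds for the regular function $\tau(\tilde u)$ on $Z^{\mathrm n}$. By Lemma 3(b), $\tau(\tilde u)$ descends to a function on the closed points of $Z$. This is the required extension. ∎

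*Proof of the Theorem.* List the lc centres as $Z_1,\dots,Z_l$. Put first those contained in $Y$, in order of increasing dimension, and then the others, again in order of increasing dimension. Let $Y_j=Z_1\cup\dots\cup Z_j$. Then
$$\emptyset=Y_0\subset Y_1\subset\dots\subset Y_l=X,$$
and $Y$ is one of the $Y_j$. By Lemma 3(a), $Z_j\cap Y_{j-1}=\partial Z_j$.

Pulling functions back to $Z_j^{\mathrm n}$ gives an injection
$$\mathcal I_{Y_{j-1}}/\mathcal I_{Y_j}\hookrightarrow\mathcal K_{Z_j}.$$
It is also surjective. Indeed, a local section of $\mathcal K_{Z_j}$ descends to a function on $Z_j$ by Lemma 3(b). Extend it by zero on $Y_{j-1}$ and apply Lemma 5.

So each of $\mathcal O_Y$, $\mathcal O_X$ and $\mathcal I_Y$ has a finite filtration whose quotients are sheaves $\mathcal K_Z$. By (9), their twists by $D$ have no higher cohomology. Since $U$ is affine, this proves parts 1, 2 and 4. Part 3 follows from part 4 with $i=1$. ∎

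## References

[AK] D. Abramovich, K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).

[Am1] F. Ambro, *Quasi-log varieties*, Proc. Steklov Inst. Math. 240 (2003).

[Am2] F. Ambro, *Shokurov's boundary property*, J. Differential Geom. 67 (2004).

[ACSS] F. Ambro, P. Cascini, V. Shokurov, C. Spicer, *Positivity of the moduli part*, arXiv:2111.00423.

[Be] R. Berman, *Kähler–Einstein metrics, canonical random point processes and birational geometry*, arXiv:1307.3634.

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[CHLX] G. Chen, J. Han, J. Liu, L. Xie, *Minimal model program for algebraically integrable foliations and generalized pairs*, arXiv:2309.15823.

[CLX] B. Chen, J. Liu, L. Xie, *Vanishing theorems for generalized pairs*, arXiv:2305.12337.

[Fi] S. Filipazzi, *On a generalized canonical bundle formula and generalized adjunction*, arXiv:1807.04847.

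[Fu1] O. Fujino, *Fundamental theorems for the log minimal model program*, Publ. RIMS 47 (2011).

[Fu2] O. Fujino, *Foundations of the minimal model program*, MSJ Memoirs 35, 2017.

[HL] J. Han, W. Liu, *On a generalized canonical bundle formula for generically finite morphisms*, arXiv:1905.12542.

[Iz] S. Izumi, *A measure of integrity for local analytic algebras*, Publ. RIMS 21 (1985).

[Kk] M. Kawakita, *Inversion of adjunction on log canonicity*, Invent. Math. 167 (2007).

[Km] Y. Kawamata, *Subadjunction of log canonical divisors II*, Amer. J. Math. 120 (1998).

[Kt] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.

[LX] J. Liu, L. Xie, *Semi-ampleness of generalized pairs*, arXiv:2210.01731 (numbering as cited in [CLX]).

[Re] D. Rees, *Izumi's theorem*, in Commutative Algebra, MSRI Publ. 15, Springer, 1989.

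[Sh] V. Shokurov, *Prelimiting flips*, Proc. Steklov Inst. Math. 240 (2003).

[Vi] E. Viehweg, *Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces*, Adv. Stud. Pure Math. 1 (1983).
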